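\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\newcommand{\TB}{\mathrm{TB}}
\newcommand{\calF}{\mathcal F}
\newcommand{\bdry}{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Maslov gradings in the top knot Floer homology of strongly quasipositive knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
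A conjecture of Orland, San Mart\'in Su\'arez, Saunders-A'Court and Svoboda asserts that, for a strongly quasipositive knot, the smallest Maslov grading in the top Alexander grading of knot Floer homology is zero. We disprove it. For every genus $g\ge 1$ there are hyperbolic strongly quasipositive knots of genus $g$ for which this smallest grading is arbitrarily negative. For $g\ge 3$, every integer occurs as a Maslov grading in the top group of such a knot. If satellite knots are allowed, then any finite set of gradings occurs simultaneously, in any positive genus.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{intro}

Let $K$ be a knot in $S^3$ of genus $g(K)$. Its knot Floer homology \cite{OS_knot,Ra}, with coefficients in $\F=\Z/2\Z$, is a bigraded vector space
\[
\HFK(K)=\bigoplus_{m,s\in\Z}\HFK_m(K,s),
\]
where $m$ is the \textit{Maslov grading} and $s$ is the \textit{Alexander grading}. It vanishes for $s>g(K)$. Define the \textit{top support} of $K$ by
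\[
S(K)=\{\, m\in\Z \ |\ \HFK_m(K,g(K))\ne 0\,\}.
\]

A Seifert surface is \textit{quasipositive} if it is isotopic to the surface built from parallel disks and positive bands according to a braid word in the elements
\[
(\sigma_i\cdots\sigma_{j-2})\,\sigma_{j-1}\,(\sigma_i\cdots\sigma_{j-2})^{-1},\qquad i<j.
\]
A knot which bounds such a surface is \textit{strongly quasipositive}. For these knots the Ozsv\'ath--Szab\'o invariant $\tau(K)$ equals $g(K)$ \cite{Li}, and therefore $0\in S(K)$.

Orland, San Mart\'in Su\'arez, Saunders-A'Court and Svoboda compared the leading term of the Gukov--Manolescu series with knot Floer homology, and proposed the following.

\begin{conjecture}[{\cite[Section~1.4]{OSSS}}]
\label{conj}
If $K$ is a strongly quasipositive knot, then $\min S(K)=0$.
\end{conjecture}

\begin{example}
\label{known}
As recorded in \cite{OSSS}, Conjecture~\ref{conj} holds for the following strongly quasipositive knots.
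\begin{enumerate}
\item Fibered ones.
\item Alternating ones.
\item The $22009$ non-alternating ones with at most $16$ crossings.
\end{enumerate}
\end{example}

\subsection{Main Results}

We show that Conjecture~\ref{conj} fails for hyperbolic knots of every genus, and that it cannot be repaired by replacing $0$ with a lower bound depending on the genus.

\begin{theorem}[Top supports of hyperbolic knots]
\label{thm:hyperbolic}
Let $g$ and $N$ be positive integers, and let $I$ be one of the following sets.
\begin{enumerate}
\item The odd integers in $[-N,-1]$.
\item The even integers in $[0,N]$.
\item The odd integers in $[-N,N]$, provided that $g\ge 2$.
\item The even integers in $[-N,N]$, provided that $g\ge 3$.
\end{enumerate}
Then there are infinitely many hyperbolic strongly quasipositive knots $K$ of genus $g$ with $I\subset S(K)$.
\end{theorem}

\begin{corollary}
Conjecture~\ref{conj} is false. Among hyperbolic strongly quasipositive knots of any fixed genus $g\ge1$, the number $\min S(K)$ is unbounded below and the number $\max S(K)$ is unbounded above. If $g\ge3$, then every integer lies in the top support of such a knot. \qed
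\end{corollary}

The proof begins with satellite knots. For a knot $J$, let $\TB(J)$ be its maximal Thurston--Bennequin number and $\overline J$ its mirror image. Let $D_+(J,t)$ be its $t$--twisted Whitehead double with a positive clasp; for the unknot $U$, the knot $D_+(U,-1)$ is the right-handed trefoil. We write $T_k$ for the positive $(2,2k+1)$--torus knot.

\begin{theorem}[Top supports of Whitehead doubles]
\label{thm:double}
Let $J$ be a knot and $t\le\TB(J)$, so that $D=D_+(J,t)$ is a strongly quasipositive knot of genus one.
\begin{enumerate}
\item If $\tau(J)>0$, then $\min S(D)\le 1-2\tau(J)<0$.
\item If $J=T_k\,\#\,\overline{T_k}$ with $k\ge1$, then $S(D)$ consists of all integers from $1-2k$ to $2k$.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor:any_set}
For every $g\ge1$ and every finite set $I\subset\Z$, there is a strongly quasipositive knot $K$ of genus $g$ with $I\subset S(K)$.
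\end{corollary}

\begin{remark}
Theorem~\ref{thm:double} is a short deduction from two known results: Rudolph's criterion for a double to be strongly quasipositive \cite{Ru_contact,Ru_plumbing} and Hedden's formula for the knot Floer homology of a double \cite{He}. In particular, the known homology of $D_+(T_1,0)$ already contradicts Conjecture~\ref{conj}.

The new work lies in Theorem~\ref{thm:hyperbolic}. We attach bands to a knotted surface so that its boundary becomes a hyperbolic knot, and then twist the bands. The skein exact sequence has been used to study twist families before, for instance in \cite{HW,LC}. Here we do not compute its maps. We use instead a combination of ranks which cancellation in the sequence cannot decrease (Proposition~\ref{prop:twist}). The bands are chosen by a theorem of Myers \cite{My}, and the use of negative twists to obtain quasipositive surfaces goes back to Rudolph \cite{Ru_I}.
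\end{remark}

Apart from Theorem~\ref{thm:double}(2), these statements prescribe only a subset of the top support. We do not know the answer to the following.

\begin{question}
Which finite sets of integers containing $0$ are equal to $S(K)$ for a strongly quasipositive knot $K$?
\end{question}

\subsection{Mirror images}

The symmetries
\begin{equation}
\label{symmetry}
\HFK_m(K,s)\cong\HFK_{m-2s}(K,-s),\qquad \HFK_m(\overline K,s)\cong\HFK_{-m}(K,-s)
\end{equation}
of \cite{OS_knot} give $S(\overline K)=\{2g(K)-m\ |\ m\in S(K)\}$. Thus the top supports of hyperbolic strongly quasinegative knots of a fixed genus are also unbounded in both directions. The failure of Conjecture~\ref{conj} therefore does not depend on a choice of chirality or on the sign of the Maslov grading. We make no claim about the Gukov--Manolescu series itself, whose existence for non-fibered knots is treated as conjectural in \cite{OSSS}.

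\section{Top groups of Seifert surfaces and quasipositivity}
\label{preliminaries}

In this section we collect the results used in the proofs of both theorems. All Seifert surfaces are connected and oriented.

\subsection{The top group of a Seifert surface}

For an oriented link $L$ with $|L|$ components, we use $\HFK(L)$ with a single Alexander grading and with the integral Maslov grading of \cite{OSS}. This Maslov grading is smaller by $(|L|-1)/2$ than that of \cite{OS_knot}, so the two agree for knots. We need three standard facts.

\begin{enumerate}
\item[(H1)] If $F$ is a Seifert surface of $L$, then $\HFK(L,s)=0$ for $s>(|L|-\chi(F))/2$ \cite{OS_knot,Ni}.
\item[(H2)] There is a bigraded isomorphism $\HFK(L_1\#L_2)\cong\HFK(L_1)\otimes\HFK(L_2)$ \cite{OS_knot}.
\item[(H3)] For an oriented skein triple $(L_+,L_-,L_0)$ there is an exact sequence
\[
\cdots\to X_{m,s}\to\HFK_m(L_+,s)\to\HFK_m(L_-,s)\to X_{m-1,s}\to\cdots.
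\]
Here $X=\HFK(L_0)$ if $|L_0|=|L_+|+1$. If $|L_0|=|L_+|-1$, then $X=\HFK(L_0)\otimes W$, where $W$ has four generators, in the bigradings $(m,s)=(0,1)$, $(-1,0)$, $(-1,0)$ and $(-2,-1)$. See \cite[Section~10]{OS_knot} and \cite[Section~9.1]{OSS}.
\end{enumerate}

\begin{definition}
For a Seifert surface $F$, put $a(F)=(|\bdry F|-\chi(F))/2$. The \textit{top group} of $F$ and its Poincar\'e polynomial are
\[
G_m(F)=\HFK_m(\bdry F,a(F)),\qquad P_F(x)=\sum_m \dim G_m(F)\,x^m.
\]
\end{definition}

We do not require $F$ to have minimal genus, so $G_*(F)$ may vanish. If $\bdry F$ is a knot $K$, then $a(F)$ is the genus of $F$. If in addition $G_*(F)\ne0$, then (H1) shows that $F$ has minimal genus, and $S(K)=\{m\ |\ G_m(F)\ne0\}$.

The number $a(F)$ is additive under boundary connected sum. Hence (H1) and (H2) give
\begin{equation}
\label{product}
P_{F_1\natural F_2}(x)=P_{F_1}(x)P_{F_2}(x).
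\end{equation}

\begin{lemma}
\label{lem:sequence}
Let $F'$ be a Seifert surface, and let $F$ be a Seifert surface obtained by attaching one band to $F'$. Denote by $F(n)$ the result of inserting $n$ negative full twists in this band. Then for every $n$ there is an exact sequence
\[
\cdots\to G_m(F')\to G_m(F(n+1))\to G_m(F(n))\to G_{m-1}(F')\to\cdots.
\]
\end{lemma}

\begin{proof}
The two edges of the band are oppositely oriented, so a negative full twist produces two positive crossings of the boundary. Changing one of them removes the twist, and the oriented resolution cuts the band. Thus $(\bdry F(n+1),\bdry F(n),\bdry F')$ is a skein triple. Apply (H3) with $s=a(F)=a(F(n))=a(F(n+1))$, noting that $\chi(F')=\chi(F)+1$.

If $|\bdry F'|=|\bdry F|+1$, then $a(F')=s$ and $X_{m,s}=G_m(F')$. If $|\bdry F'|=|\bdry F|-1$, then $a(F')=s-1$. By (H1), only the generator of $W$ in bigrading $(0,1)$ contributes to $X_{m,s}$, and again $X_{m,s}\cong G_m(F')$.
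\end{proof}

\subsection{Quasipositive surfaces}

Give $S^3$ its standard contact structure $\xi$. The \textit{ribbon} of a Legendrian graph is a thin surface which has the graph as a spine and is tangent to $\xi$ along it. It is oriented by $\xi$. Stabilizing an edge does not change the isotopy class of the graph as a spatial graph, and inserts one negative full twist in the corresponding band of the ribbon. We use the following facts.

\begin{enumerate}
\item[(Q1)] A Seifert surface is quasipositive if and only if it is isotopic to the ribbon of a Legendrian graph \cite{BI}.
\item[(Q2)] Plumbings and boundary connected sums of quasipositive surfaces are quasipositive \cite{Ru_plumbing}.
\end{enumerate}

Let $A(J,t)$ be the annulus with core $J$ and framing $t$. If $t\le\TB(J)$, then it is the ribbon of a Legendrian representative of $J$, and so it is quasipositive; see also \cite{Ru_contact}. The knot $D_+(J,t)$ bounds the plumbing of $A(J,t)$ with the Hopf band $A(U,-1)$. It is therefore strongly quasipositive for $t\le\TB(J)$.

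We also recall that $\TB(J)\le 2\tau(J)-1$ \cite{Pl}, and that by \cite{EH}
\begin{equation}
\label{TB}
\TB(T_k)=2k-1,\qquad \TB(\overline{T_k})=-4k-2\qquad(k\ge1).
\end{equation}

\section{Top groups of knotted annuli and Whitehead doubles}
\label{doubles}

\subsection{Hedden's formula}

A knot $J$ determines subcomplexes $\calF(J,i)\subset\widehat{\mathit{CF}}(S^3)$, increasing with $i\in\Z$, such that $\calF(J,i)/\calF(J,i-1)$ has homology $\HFK(J,i)$. The map
\[
H_*(\calF(J,i))\to\widehat{\mathit{HF}}(S^3)=\F_{(0)}
\]
is onto exactly when $i\ge\tau(J)$ \cite{OS_tau}. Here a subscript in parentheses records the Maslov grading. Let $R_*(J,i)$ be the kernel of this map. It vanishes unless $-g(J)\le i<g(J)$.

\begin{theorem}[{\cite[Theorem~1.2]{He}}]
\label{Hedden}
If $t<2\tau(J)$, then
\[
\HFK_*(D_+(J,t),1)\cong \F_{(0)}^{\,2\tau(J)-t}\oplus\bigoplus_{i}R_{*-1}(J,i)^{2}.
\]
\end{theorem}

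In \cite{He} the sum is written with the full groups $H_{*-1}(\calF(J,i))^2$ for $|i|\le g(J)$, and $2g(J)-2\tau(J)+2$ generators of grading $1$ are then removed. These generators account for the difference between $H_*(\calF(J,i))$ and $R_*(J,i)$ for $\tau(J)\le i\le g(J)$. The hypothesis $t<2\tau(J)$ holds whenever $t\le\TB(J)$.

\begin{lemma}
\label{lem:annulus}
$G_m(A(J,t))\cong\HFK_m(D_+(J,t),1)$ for all $m$.
\end{lemma}

\begin{proof}
Let $F'=A(J,t)$, and let $F$ be its plumbing with the flat annulus $A(U,0)$. Then $F$ is obtained from $F'$ by attaching a band. It has genus one and compresses to a disk, so $\bdry F$ is the unknot and $G_*(F)=0$. Lemma~\ref{lem:sequence} with $n=0$ gives $G_m(F')\cong G_m(F(1))$. The surface $F(1)$ has genus one and boundary $D_+(J,t)$.
\end{proof}

\subsection{Computations for thin companions}

A knot $J$ is \textit{thin} if $\HFK_m(J,s)=0$ whenever $m\ne s-\tau(J)$.

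\begin{lemma}
\label{lem:thin}
Let $J$ be thin, and put $\tau=\tau(J)$ and $d_i=\dim\HFK(J,i)$. Define integers $v_i$ by $v_i=0$ for $i<-g(J)$ and
\[
v_i+v_{i-1}=
\begin{cases}
d_i & (i\ne\tau),\\
d_i-1 & (i=\tau).
\end{cases}
\]
Then, for $t<2\tau$,
\[
P_{A(J,t)}(x)=2\tau-t+2\sum_i v_i\,x^{\,i-\tau+1}.
\]
\end{lemma}

\begin{proof}
Up to filtered homotopy equivalence, we may take the filtered complex of $J$ to be $C=\bigoplus_i C_i$ with $C_i=\HFK(J,i)$. Since $C_i$ lies in Maslov grading $i-\tau$, the differential takes $C_{i+1}$ to $C_i$. The homology of $C$ is one-dimensional and lies in $C_\tau$. Hence the ranks of the maps $C_{i+1}\to C_i$ satisfy the recursion defining $v_i$, and are equal to $v_i$.

The inclusion of $\calF(J,i)=\bigoplus_{j\le i}C_j$ in $C$ is an isomorphism on homology in Maslov gradings below $i-\tau$. In grading $i-\tau$ its kernel is the image of $C_{i+1}\to C_i$. Thus $R_*(J,i)\cong\F_{(i-\tau)}^{\,v_i}$. Now apply Theorem~\ref{Hedden} and Lemma~\ref{lem:annulus}.
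\end{proof}

By \eqref{TB}, the annuli
\[
A_k=A(T_k,\,2k-1),\qquad B_k=A(\overline{T_k},\,-4k-2)
\]
are quasipositive for $k\ge1$.

\begin{proposition}
\label{prop:annuli}
Put $u=\sum_{i=1}^k x^{1-2i}$ and $w=\sum_{j=1}^k x^{2j}$. Then
\[
P_{A_k}(x)=1+2u,\qquad P_{B_k}(x)=2k+2+2w.
\]
\end{proposition}

\begin{proof}
The knots $T_k$ and $\overline{T_k}$ are thin, with $d_i=1$ for $|i|\le k$, and with $\tau=k$ and $\tau=-k$ respectively \cite{OS_alt,OS_tau}. For $T_k$ the recursion gives $v_i=1$ for $i=-k,-k+2,\dots,k-2$, and $v_i=0$ otherwise. For $\overline{T_k}$ it gives $v_i=1$ for $i=-k+1,-k+3,\dots,k-1$, and $v_i=0$ otherwise. The constant terms $2\tau-t$ in Lemma~\ref{lem:thin} are $1$ and $2k+2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:double}}

Put $\tau=\tau(J)$. Since $t<2\tau$, Theorem~\ref{Hedden} gives $\HFK_0(D,1)\ne0$. So $D$ has genus one, and $S(D)$ can be read from that theorem.

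\medskip
\noindent
(1)\ Assume $\tau>0$. The definition of $\tau$ implies $\HFK_0(J,\tau)\ne0$, and so $\HFK_{-2\tau}(J,-\tau)\ne0$ by \eqref{symmetry}. Hence one of the outer terms in the exact sequence
\[
H_{-2\tau}(\calF(J,-\tau))\to\HFK_{-2\tau}(J,-\tau)\to H_{-2\tau-1}(\calF(J,-\tau-1))
\]
is nonzero. In a nonzero grading we have $H_*(\calF(J,i))=R_*(J,i)$. Therefore $S(D)$ contains $1-2\tau$ or $-2\tau$.

\medskip
\noindent
(2)\ By (H2), the knot $J=T_k\#\overline{T_k}$ is thin, with $\tau=0$ and $d_i=2k+1-|i|$ for $|i|\le 2k$. The recursion of Lemma~\ref{lem:thin} has the solution
\[
v_i=
\begin{cases}
k+1+\lfloor i/2\rfloor & (-2k\le i\le -1),\\
k-\lfloor i/2\rfloor & (0\le i\le 2k-1),\\
0 & \text{otherwise.}
\end{cases}
\]
Thus $v_i>0$ exactly when $-2k\le i\le 2k-1$. Lemmas~\ref{lem:annulus} and \ref{lem:thin} show that $S(D)$ consists of the integers from $1-2k$ to $2k$. \qed

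\begin{proof}[Proof of Corollary~\ref{cor:any_set}]
Take $D$ as in Theorem~\ref{thm:double}(2), with $k$ so large that $I\subset S(D)$. Let $K$ be the connected sum of $D$ and $g-1$ right-handed trefoils. It is strongly quasipositive by (Q2). The top group of the trefoil is $\F_{(0)}$, so \eqref{product} shows that $K$ has genus $g$ and $S(K)=S(D)$.
\end{proof}

\section{Gradings which survive twisting}
\label{twisting}

In the sequence of Lemma~\ref{lem:sequence}, a generator of grading $m$ can cancel only against a generator of grading $m-1$ or $m+1$. We therefore compare these three ranks.

\begin{definition}
For a Seifert surface $F$ and an integer $m$, put
\[
e_m(F)=\dim G_m(F)-\dim G_{m-1}(F)-\dim G_{m+1}(F).
\]
We call $m$ a \textit{peak} of $F$ if $e_m(F)>0$.
\end{definition}

Since $\dim G_m(F)\ge e_m(F)$, the top group is nonzero in the grading of each peak.

\begin{proposition}
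\label{prop:twist}
Let $F'$, $F$ and $F(n)$ be as in Lemma~\ref{lem:sequence}. Then, for all $m\in\Z$ and $n\ge0$,
\[
e_m(F(n))\ge e_m(F)+n\,e_m(F').
\]
In particular, if $m$ is a peak of $F'$, then $e_m(F(n))\to\infty$ as $n\to\infty$, however the band is embedded.
\end{proposition}

\begin{proof}
Fix $n$, and let $r_j$ be the rank of the map $G_j(F(n))\to G_{j-1}(F')$. By exactness,
\[
\dim G_j(F(n+1))=\dim G_j(F(n))+\dim G_j(F')-r_j-r_{j+1}.
\]
Subtracting the equations for $j=m-1$ and $j=m+1$ from the equation for $j=m$, we obtain
\begin{align*}
e_m(F(n+1))&=e_m(F(n))+e_m(F')-(r_m+r_{m+1})+(r_{m-1}+r_m)+(r_{m+1}+r_{m+2})\\
&=e_m(F(n))+e_m(F')+r_{m-1}+r_{m+2}\\
&\ge e_m(F(n))+e_m(F').
\end{align*}
The assertion follows by induction on $n$.
\end{proof}

\begin{lemma}
\label{lem:peaks}
Fix $N\ge1$. The following hold for all sufficiently large $k$.
\begin{enumerate}
\item Every odd integer in $[-N,-1]$ is a peak of $A_k$.
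\item Every even integer in $[0,N]$ is a peak of $B_k$.
\item Every odd integer in $[-N,N]$ is a peak of $A_k\natural B_k$.
\item Every even integer in $[-N,N]$ is a peak of $A_k\natural A_k\natural B_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Proposition~\ref{prop:annuli} and \eqref{product}.

\medskip
\noindent
(1)\ We have $e_{-1}(A_k)=1$, and $e_m(A_k)=2$ for odd $m$ with $1-2k\le m\le-3$.

\medskip
\noindent
(2)\ The polynomial $P_{B_k}$ has only even exponents, and $0,2,\dots,2k$ all occur.

\medskip
\noindent
(3)\ The even part of $(1+2u)(2k+2+2w)$ is $2k+2+2w$, so the coefficients of two distinct even powers add up to at most $2k+4$. The odd part is $4(k+1)u+4uw$. For $m$ odd, the coefficient of $x^m$ in $uw$ counts the pairs $1\le i,j\le k$ with $j-i=(m-1)/2$. There are at least $k-|m-1|/2$ of these. Hence
\[
e_m(A_k\natural B_k)\ge 2k-2|m-1|-4,
\]
which is positive for $|m|\le N$ and $k>N+3$.

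\medskip
\noindent
(4)\ The odd part of $(1+2u)^2(2k+2+2w)$ is $8(k+1)u+8uw$, whose coefficients are at most $16k+8$. The even part is coefficientwise at least $8u^2w$. For $m$ even, the coefficient of $x^m$ in $u^2w$ counts the pairs $1\le i,i'\le k$ with
\[
1\le i+i'-1+\tfrac m2\le k.
\]
For fixed $m$ this number is $k^2/2+O(k)$. Thus $e_m(A_k\natural A_k\natural B_k)\ge 4k^2-O(k)$, which is positive for all even $m\in[-N,N]$ once $k$ is large.
\end{proof}

\section{Hyperbolic strongly quasipositive knots}
\label{hyperbolic}

\subsection{A criterion for hyperbolicity}

Following Myers, call a compact orientable $3$--manifold with nonempty boundary \textit{excellent} if it is irreducible, boundary-irreducible and not a ball, and every properly embedded incompressible annulus or torus in it is boundary-parallel. We use the following case of his theorem.

\begin{theorem}[{\cite[Theorem~1.1]{My}}]
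\label{Myers}
Let $M$ be a compact connected orientable $3$--manifold with no sphere in its boundary. Any nonempty finite collection of disjoint properly embedded arcs in $M$ is homotopic, relative to its endpoints, to such a collection whose exterior is excellent.
\end{theorem}

The next lemma is a standard cut-and-paste argument, which we include for completeness.

\begin{lemma}
\label{lem:hyperbolic}
Let $F$ be a minimal genus Seifert surface of a nontrivial knot $K$. If the exterior $E=S^3-\mathrm{int}N(F)$ is excellent, then $K$ is hyperbolic.
\end{lemma}

\begin{proof}
A minimal genus Seifert surface of a torus knot is a fiber, and its exterior is a handlebody. Since $E$ is boundary-irreducible, $K$ is not a torus knot. By Thurston's theorem \cite{Th}, it remains to show that every incompressible torus $T$ in the knot exterior $E(K)$ is boundary-parallel.

Regard $F$ as properly embedded in $E(K)$, so that $E$ is $E(K)$ cut along $F$. Write $\bdry E=F_+\cup\Sigma\cup F_-$, where $F_\pm$ are copies of $F$ and $\Sigma$ is the annulus coming from $\bdry E(K)$. For a curve $c\subset F$, write $c_\pm$ for its copies in $F_\pm$.

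Isotope $T$ to minimize the number of components of $T\cap F$. Both surfaces are incompressible and $E(K)$ is irreducible, so each component is essential in both surfaces. If $T\cap F=\emptyset$, then $T$ is parallel to $\bdry E$ in $E$. This is impossible, since $\bdry E$ has genus $2g(F)\ge2$. Hence $F$ cuts $T$ into incompressible annuli in $E$. Each such annulus $A$ is parallel to an annulus $A'\subset\bdry E$, through a solid torus $V_A$.

\begin{claim}
\label{claim:annuli}
Each $A$ has one boundary component in $F_+$ and one in $F_-$, and $A'$ is the union of $\Sigma$ with collars of $\bdry F_+$ and $\bdry F_-$.
\end{claim}

\begin{proof}
Suppose that $\bdry A\subset F_+$. The connected surface $\Sigma\cup F_-$ is disjoint from $\bdry A'$. It has positive genus, so it is not contained in $A'$, and hence is disjoint from $A'$. Thus $A'\subset F_+$. Pushing $T\cap V_A$ across $A'$ reduces $|T\cap F|$, a contradiction. The same argument excludes $\bdry A\subset F_-$.

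So $A'$ meets both $F_+$ and $F_-$, and therefore contains $\Sigma$. The core of $\Sigma$ is essential in $\bdry E$, so it is a core of $A'$. The claim follows.
\end{proof}

In particular, every curve of $T\cap F$ is parallel to $\bdry F$. Let $c$ be the one closest to $\bdry F$. Let $A$ be the annulus containing $c_+$, and write $\bdry A=c_+\cup c'_-$. Suppose $c'\ne c$. Then $c_-$ lies in the interior of $A'$, so the annulus of $T$ containing $c_-$ lies in $V_A$. By Claim~\ref{claim:annuli} its other boundary component lies in $A'\cap F_+$, strictly between $c_+$ and $\bdry F_+$. This contradicts the choice of $c$.

Hence $c'=c$, and $T$ is obtained from the single annulus $A$ by identifying its boundary components. The boundary of $V_A$ consists of four longitudinal annuli, namely $A$, $\Sigma$ and the two collars. Identifying the collars turns $V_A$ into a product region between $T$ and $\bdry E(K)$.
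\end{proof}

\subsection{Attaching the bands}

\begin{proposition}
\label{prop:extend}
Let $F_0$ be a planar quasipositive surface with $b\ge2$ boundary components, and let $I$ be a nonempty set of peaks of $F_0$. For every $g\ge b-1$, there are infinitely many hyperbolic strongly quasipositive knots $K$ of genus $g$ with $I\subset S(K)$.
\end{proposition}

\begin{proof}
Note that $I$ is finite. Put $r=2g-(b-1)\ge1$.

\begin{claim}
\label{claim:graph}
There is a Legendrian graph $\Gamma=\Gamma_0\cup\alpha_1\cup\dots\cup\alpha_r$, where the $\alpha_i$ are disjoint arcs with endpoints on $\Gamma_0$, such that
\begin{itemize}
\item the ribbon of $\Gamma_0$ is isotopic to $F_0$,
\item the ribbon of $\Gamma$ has genus $g$ and connected boundary, and
\item the exterior of $\Gamma$ is excellent.
\end{itemize}
\end{claim}

\begin{proof}
By (Q1) we may assume that $F_0$ is the ribbon of a Legendrian graph $\Gamma_0$. Choose $r$ pairs of points on $\bdry F_0$, as follows. The first $b-1$ pairs join one boundary component to each of the others. The remaining points form $g-(b-1)$ groups of four consecutive points, each group consisting of two interleaved pairs. Attaching oriented bands abstractly at these pairs gives a surface of genus $g$ with connected boundary.

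We may assume that each chosen point lies beside the interior of an edge of $\Gamma_0$. From that edge, draw a short Legendrian segment transverse to the edge and pointing toward the chosen point. Take a thin regular neighborhood $N(\Gamma_0)$ so that these segments end on its boundary. The manifold $M=S^3-\mathrm{int}N(\Gamma_0)$ is connected, and its boundary has genus $b-1\ge1$. By Theorem~\ref{Myers}, the ends of the segments can be joined in the prescribed pairs by disjoint arcs in $M$ with excellent exterior. A $C^0$--small isotopy makes these arcs Legendrian continuations of the segments \cite[Section~3.3]{Ge}. Let $\alpha_1,\dots,\alpha_r$ be the resulting arcs, including the segments.

The exterior of $\Gamma$ is homeomorphic to the exterior of the arcs in $M$, so it is excellent. The ribbon of $\Gamma$ is oriented by $\xi$. Its homeomorphism type is therefore determined by the attaching points and their pairing, and is the one described above.
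\end{proof}

Stabilize each $\alpha_i$ a number $n_i\ge0$ of times, and let $F_i$ be the ribbon of the stabilized graph $\Gamma_0\cup\alpha_1\cup\dots\cup\alpha_i$. The isotopy class of $F_i$ depends only on $n_1,\dots,n_i$. It is obtained from $F_{i-1}$ by attaching a band and inserting $n_i$ negative full twists in that band.

We choose the $n_i$ in order. Suppose that $n_1,\dots,n_{i-1}$ have been fixed so that every $m\in I$ is a peak of $F_{i-1}$. By Proposition~\ref{prop:twist},
\begin{equation}
\label{growth}
e_m(F_i)\to\infty\quad\text{as } n_i\to\infty,\qquad\text{for every } m\in I.
\end{equation}
Since $I$ is finite, all its elements are peaks of $F_i$ once $n_i$ is large. Fix $n_1,\dots,n_{r-1}$ in this way, and let $K=\bdry F_r$ for any sufficiently large $n_r$.

The surface $F_r$ has genus $g$ and connected boundary, and it is quasipositive by (Q1). So $K$ is a strongly quasipositive knot. We have $G_m(F_r)\ne0$ for each $m\in I$. Hence $F_r$ has minimal genus, $g(K)=g$, and $I\subset S(K)$. Stabilization does not change the exterior of $\Gamma$, so the exterior of $F_r$ is excellent. By Lemma~\ref{lem:hyperbolic}, $K$ is hyperbolic.

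Finally, \eqref{growth} shows that $\dim\HFK(K,g)\to\infty$ as $n_r\to\infty$. Thus infinitely many distinct knots arise.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hyperbolic}}

Choose $k$ as in Lemma~\ref{lem:peaks}. In cases (1), (2), (3) and (4), let $F_0$ be
\[
A_k,\qquad B_k,\qquad A_k\natural B_k,\qquad A_k\natural A_k\natural B_k,
\]
respectively. These surfaces are planar, and they are quasipositive by \eqref{TB} and (Q2). They have $b=2,2,3,4$ boundary components, so in each case the hypothesis on $g$ gives $g\ge b-1$. By Lemma~\ref{lem:peaks}, every element of $I$ is a peak of $F_0$. Proposition~\ref{prop:extend} now provides the required knots. \qed

\end{document}
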